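\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\setlist[enumerate,1]{label={\arabic*.}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}^*}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\spec}{\mathbf{spec}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\paren}[1]{\left(#1\right)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title[The weighted Weyl law on $GL(n)$]{The weighted Weyl law for the\\ principal series forms on $GL(n)$}
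\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buttcane counted the weight-one cusp forms for $SL(3,\Z)$ with spectral parameters in a dilated set $T\Omega$, weighted by $1/L(1,\Ad\varphi)$, with error $O(T^{4+\epsilon})$. He expected $T^4$ to be the limit for a sharp cut-off. We obtain $O(T^4/\log T)$ for every $\Omega$ with Lipschitz boundary, and $O(T^{15/4+\epsilon})$ for almost every translate of a smooth, positively curved convex set. Both results extend unconditionally to every principal series type on $GL(n)$, $n\ge4$. If the main term has size $T^d$, the errors are $O(T^{d-1}/\log T)$ and, away from the walls, $O(T^{d-(n-1)/2+\epsilon})$.
\end{abstract}

\subjclass[2020]{Primary 11F72; Secondary 11F55}
\maketitle

\section{Introduction}

The Kuznetsov formula counts a Hecke eigenform $\varphi$ with the arithmetic weight $1/L(1,\Ad\varphi)$. For the non-spherical principal series forms on $SL(3,\Z)$, Buttcane \cite[Theorem 1]{Bu} found the weighted number of spectral parameters in a dilated set $T\Omega$, and in a ball of radius $M$ at distance about $T$ from the origin. His error terms are $O(T^{4+\epsilon})$ and $O(T^{3+\epsilon}M^{1+\epsilon})$, and he expected $T^4$ and $T^3M$ to be optimal. We go below both of these bounds, and we do so in every rank.

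Fix $n\ge3$ and an integer $k$ with $0\le 2k\le n$. Let $\mathcal S^k_n$ contain one form $\varphi$ from each cuspidal representation of $PGL(n)$ over $\Q$ which is unramified at all primes and has archimedean component
\[ I(\mu)=\Ind\paren{\abs\cdot^{\mu_1}\sgn,\ldots,\abs\cdot^{\mu_{2k}}\sgn,\abs\cdot^{\mu_{2k+1}},\ldots,\abs\cdot^{\mu_n}},\qquad \textstyle\sum_i\mu_i=0. \]
The spherical forms have $k=0$, and \cite{Bu} treats $\mathcal S^1_3$. The parameter $\mu=\mu_\varphi$ is determined up to $W_k=S_{2k}\times S_{n-2k}$. Set
\[ \fa=\{t\in\R^n \mid \textstyle\sum_i t_i=0\},\qquad dt=dt_1\cdots dt_{n-1},\qquad N=\tfrac{n(n-1)}2,\qquad d=N+n-1. \]
The hyperplanes $t_i=t_j$ are called walls. Let $c_{i,j}=1$ if exactly one of $i,j$ is at most $2k$, and $c_{i,j}=0$ otherwise. The spectral density is
\[ \spec(t)=\frac{n}{\abs{W_k}(4\pi)^{n-1}}\prod_{i<j}\frac{t_i-t_j}{2\pi}\paren{\tanh\frac\pi2(t_i-t_j)}^{1-2c_{i,j}}. \]
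For each $\varphi\in\mathcal S^k_n$ with $\mu_\varphi=it_\varphi\in i\fa$, spread the mass $1/L(1,\Ad\varphi)$ evenly over $W_kt_\varphi$. Call the resulting measure $\nu$, and put $E=\nu-\spec(t)\,dt$. For a $W_k$-invariant set $\Omega$ this means
\[ \sum_{\mu_\varphi\in i\Omega}\frac1{L(1,\Ad\varphi)}=\int_\Omega\spec(t)\,dt+E(\Omega). \]
Write $B(t,M)\subset\fa$ for the ball of radius $M$ about $t$.

\begin{thm}\label{thm:Weyl}
For $T\ge2$ and every Borel set $\Omega\subset B(0,T)$,
\[ E(\Omega)\ll_n T^N\vol\{t \mid \dist(t,\partial\Omega)\le 1/\log T\}. \]
In particular, let $\Omega$ be a fixed bounded set whose boundary has finite $(n-2)$-dimensional upper Minkowski content, fix $t'\in\fa$, and let $1/\log T\le M\le T$. Then
\[ E(T\Omega)\ll\frac{T^{d-1}}{\log T},\qquad E(B(Tt',M))\ll\frac{T^NM^{n-2}}{\log T}. \]
\end{thm}

The condition on $\partial\Omega$ holds for convex sets and for Lipschitz domains. For $n=3$ the errors are $T^4/\log T$ and $T^3M/\log T$. If only the Minkowski dimension of $\partial\Omega$ is bounded, as in \cite{Bu}, the first estimate still gives $T^{4+\epsilon}$. For $t'$ off the walls we have an asymptotic formula as soon as $M\log T\to\infty$.

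For a typical curved set we save a power of $T$.

\begin{thm}\label{thm:Power}
Set $\sigma_3=\frac54$, and $\sigma_n=\frac{n-1}2$ for $n\ge4$.
\begin{enumerate}
\item Let $\Omega\subset\fa$ be a compact convex body with smooth boundary of positive Gaussian curvature. For almost every $v\in\fa$ such that $v+\Omega$ meets no wall,
\[ E(T(v+\Omega))\ll_{v,\Omega,\epsilon}T^{d-\sigma_n+\epsilon}\qquad\text{for all }T\ge2. \]
Without the condition on the walls, the same holds with $\min(\sigma_n,2)$ in place of $\sigma_n$. For $n=3$ the error is thus $O(T^{15/4+\epsilon})$ for almost every $v$.
\item For $n=3$ and $1\le M\le T$,
\[ \paren{\frac1{T^2}\int_{B(0,T)}\abs{E(B(t,M))}^2dt}^{1/2}\ll\frac{T^3M^{1/2}}{(\log T)^{3/2}}. \]
\end{enumerate}
\end{thm}

We are not able to save a power for every $\Omega$. For a ball about the origin, that would give a power saving for the weighted multiplicities of Laplace eigenvalues, which to our knowledge is open even for $SL(2,\Z)$.

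For $\mathcal S^1_3$, our main term is half of the one printed in the arXiv version of \cite{Bu}. By our computation, each of the two double residues in the proof of \cite[Theorem 5]{Bu} contributes $F(\mu)$, so the integrals there should be taken modulo $\mu_1\leftrightarrow\mu_2$. The constant is derived in section \ref{sect:Background}.

We recall the earlier work. Blomer \cite{Bl} found the order of magnitude of the weighted count for spherical forms on $GL(3)$. On $GL(n)$, Goldfeld, Stade and Woodbury \cite{GSW} give a weighted count of spherical forms with a smooth cut-off. They assume temperedness and, for $n>5$, two conjectures, one of which is a lower bound for Rankin--Selberg $L$-functions on the $1$-line. Jana \cite{Ja} treats families ordered by analytic conductor. Without the weights, M\"uller \cite{Mu} proved the Weyl law for every $K$-type. In the spherical case the error $O(T^{d-1})$ is due to Duistermaat, Kolk and Varadarajan \cite{DKV} for compact quotients, and to Finis and Matz \cite{FM}, following \cite{LM,MT}, for $SL(n,\Z)$.

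We gain the logarithm as Selberg and B\'erard \cite{Be} did, through test functions of exponential type $\asymp\log T$. As in \cite{Bl,Bu}, we integrate a pre-Kuznetsov formula over the torus using Stade's formula. However, we estimate no Kloosterman sums or Bessel kernels. Almost all of the mass of a Whittaker function lies in a region where only the identity contributes, and the rest is bounded by counting lattice vectors. The conjectural lower bounds are replaced by a large sieve inequality, in the manner of Linnik. Hecke operators were used in a different way to control the continuous spectrum in \cite{LV,FL}, and the passage to smaller groups to bound its weights occurs in \cite{GSW}. Theorem \ref{thm:Power} combines Kendall's idea of averaging over translates \cite{Ke} with the deduction of maximal estimates from local smoothing \cite{MSS}.

\section{Results}

Implied constants may depend on $n$ and on the small parameters $\epsilon,\eta$. We allow $n=2$ except where stated. Put
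\[ \beta(t)=\prod_{i<j}(1+\abs{t_i-t_j}),\qquad\text{so that}\qquad \spec(t)\ll\beta(t)\ll\beta(t_0)(1+\norm{t-t_0})^N. \]

Let $\cB$ be the set of isobaric sums $\Pi=\pi_1\boxplus\cdots\boxplus\pi_\ell$ of unitary cuspidal representations of groups $GL(n_i)$, unramified at all primes, with $\Pi_\infty\cong I(\mu_\Pi)$ for some $\mu_\Pi$. Write $t_\Pi=\Im\mu_\Pi$, and let $\lambda_\Pi(p)$ be the $p$-th coefficient of $L(s,\Pi)$. Each $\pi_i$ is $\pi_i^0\otimes\abs\det^{ix_i}$, where $\pi_i^0$ has trivial central character and $\sum n_ix_i=0$. The Kuznetsov formula equips $\cB$ with the measure
\begin{equation}\label{eq:omega}
d\omega(\Pi)=c(n_1,\ldots,n_\ell)\prod_i\frac1{L(1,\Ad\pi_i)}\prod_{i<j}\frac1{\abs{L(1,\pi_i\times\tilde\pi_j)}^2}\,dx,
\end{equation}
with counting measure on the $\pi_i^0$. The constants are positive and $c(n)=1$. Let $\cB(t_0)$ be the set of $\Pi$ for which $W_kt_\Pi$ meets $B(t_0,1)$.

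We begin with two upper bounds for the full spectrum.

\begin{thm}\label{thm:Upper}
Let $T\ge2$ and $\norm{t_0}\le T$.
\begin{enumerate}
\item We have $\omega(\cB(t_0))\ll\beta(t_0)+T^{N-n+1+\epsilon}$. In particular, $\omega(\cB(t_0))\ll T^N$.
\item There is $c>0$ such that, for $Q\ge1$ with $Q^2\le c\,\beta(t_0)T^{n-1-N}$,
\[ \int_{\cB(t_0)}\Bigl|\sum_{Q<p\le2Q}\bigl(\abs{\lambda_\Pi(p)}^2-1\bigr)\Bigr|^2d\omega(\Pi)\ll\beta(t_0)\,Q. \]
\end{enumerate}
\end{thm}

These imply that the continuous spectrum is small. Set $\gamma_3=2$, and $\gamma_n=\frac{n-1}2$ for $n\ge4$.

\begin{thm}\label{thm:Eis}
Let $n\ge3$, $T\ge2$ and $\norm{t_0}\le T$, and suppose that any two coordinates of $t_0$ differ by at least $3$. Then the non-cuspidal part of $\cB(t_0)$ has measure $O(T^{N-\gamma_n+\epsilon})$.
\end{thm}

We say that $H$ has \emph{type} $R$ if $H(\mu)=\int_{\fa}e^{\mu\cdot x}g(x)\,dx$ with $g$ smooth and supported in $\norm x\le R$. Then $H(\mu)\ll_{g,j}e^{R\norm{\Re\mu}}(1+\norm\mu)^{-j}$ for all $j$. Fix $H_0$ of type $1$ by taking $g=g_0*g_0$ with $g_0\ge0$ radial, scaled so that $\int H_0(it)^2dt=1$. We have $H_0(it)\ge0$, with strict inequality for $\norm t\le1$. Put
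\[ F_R(t)=R^{n-1}H_0(iRt)^2. \]
The smooth form of the Weyl law is the following.

\begin{thm}\label{thm:Smooth}
Let $n\ge3$. There is $C=C(n)$ such that, for $T\ge2$, $R\ge1$ and $\norm{t_0}\le T$,
\[ (E*F_R)(t_0)\ll e^{CR}\begin{cases}T^{N-\gamma_n+\epsilon}&\text{if }\min_{i\ne j}\abs{t_{0,i}-t_{0,j}}\ge T^\epsilon,\\ T^{N-1+\epsilon}&\text{otherwise.}\end{cases} \]
\end{thm}

Theorems \ref{thm:Weyl} and \ref{thm:Power} are deduced from it in section \ref{sect:Weyl}.

\section{Background}\label{sect:Background}

Let $G=PGL(n,\R)$, $\Gamma=PGL(n,\Z)$ and $K=PO(n)$. Let $U$ be the upper triangular unipotent group, with character $\psi(u)=\exp(2\pi i\sum u_{j,j+1})$. Let $A$ be the group of $a=\diag(a_1,\ldots,a_n)$ with $a_i>0$ and $a_n=1$, and write
\[ y_i=a_i/a_{i+1},\qquad \delta(a)=\prod_{i<j}a_i/a_j,\qquad d^\times a=\prod_{i<n}da_i/a_i. \]
For $g=ua\kappa$ we take $dg=du\,\delta(a)^{-1}d^\times a\,d\kappa$, where $K$ has volume one.

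Let $\tau=\wedge^{2k}$, an irreducible representation of $K$. A \emph{$\tau$-function} is a row-vector-valued function with $\phi(g\kappa)=\phi(g)\tau(\kappa)$. A star denotes the conjugate transpose.

An irreducible generic representation of $G$ is fully induced from characters and discrete series of $GL(2,\R)$ \cite{Vo}. The $SO(2)$-weights of $\tau$ lie in $\{0,\pm1\}$. By Frobenius reciprocity, such a representation therefore contains $\tau$ only if it is some $I(\mu)$, and then it contains $\tau$ once. Call $\mu$ \emph{admissible} if $I(\mu)$ is irreducible and unitary and
\[ \abs{\Re\mu_i}\le\tfrac12-\vartheta,\qquad\vartheta=\tfrac1{n^2+1}. \]
All $\mu\in i\fa$ are admissible, and so are all $\mu_\Pi$ by \cite{LRS,MS}. Unitarity gives $-\bar\mu\in W_k\mu$, so $\Re\mu=0$ whenever $\Im\mu$ is off the walls.

\subsection{The Whittaker functions}
For admissible $\mu$, let $W_\mu$ be the $\tau$-function, unique up to a scalar, with coordinates in the $\psi$-Whittaker model of $I(\mu)$. Stade's formula \cite{St} was extended to these functions by Ishii and Miyazaki in the second main theorem of \cite{IM}. The case $n=3$, $k=1$ is \cite[Theorem 2]{Bu}. Put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\mathcal G(s,\mu,\mu')=\prod_{i,j}\Gamma_\R(s+c_{i,j}+\mu_i+\overline{\mu'_j})$. With a suitable normalization of $W_\mu$, the formula reads
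\begin{equation}\label{eq:Stade}
\begin{aligned}
\Psi(s,\mu,\mu')&:=\int_AW_\mu(a)W_{\mu'}(a)^*(\det a)^s\frac{d^\times a}{\delta(a)}\\
&=\frac{\Gamma_\R(n)}{\Gamma_\R(ns)}\frac{\mathcal G(s,\mu,\mu')}{\sqrt{\mathcal G(1,\mu,\mu)\mathcal G(1,\mu',\mu')}}.
\end{aligned}
\end{equation}
By Landau's lemma (for $\mu=\mu'$) and Cauchy--Schwarz, the integral converges for $s>2\max_i(\abs{\Re\mu_i},\abs{\Re\mu'_i})$.

Let $\phi$ be a smooth $\tau$-function, compactly supported modulo $U$, with $\phi(ug)=\psi(u)\phi(g)$. With inner products on $U\backslash G$, we have
\begin{equation}\label{eq:Planch}
n\Gamma_\R(n)\norm\phi^2=\int_{\fa}\abs{\langle W_{it},\phi\rangle}^2\spec(t)\,dt.
\end{equation}
Indeed, by the Whittaker--Plancherel theorem (\cite{Wa}, \cite[section 2.14]{BP}), the Whittaker transform is unitary onto an $L^2$-space on $\fa/W_k$ with continuous density. We find the density by the method of Goldfeld and Kontorovich \cite{GK}. For $t$ off the walls and $(s,x)$ small, $\Psi(s,it+ix,it)$ equals $ns\prod_j(s+ix_j)^{-1}$ times a smooth function, whose value at $(s,x)=0$ is
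\[ 2^{n-1}\Gamma_\R(n)\prod_{j<l}\abs{\frac{\Gamma_\R(c_{j,l}+it_j-it_l)}{\Gamma_\R(1+c_{j,l}+it_j-it_l)}}^2=\frac{n\Gamma_\R(n)}{(2\pi)^{n-1}\abs{W_k}\spec(t)}. \]
The factor $ns\prod_j(s+ix_j)^{-1}$ is the Fourier transform of $\exp(-s\sum_j(v_j-\min_lv_l))$ on $\R^n/\R(1,\ldots,1)$. As $s\to0$, it therefore tends to $(2\pi)^{n-1}$ times the point mass at $x=0$. This gives \eqref{eq:Planch}.

\subsection{The spectral expansion}
For $q>0$ let $\tilde q=\diag(q^2,q,\ldots,q,1)$. For integers $q\ge1$ and $\phi$ as above, set
\[ \phi_q(g)=\delta(\tilde q)^{-1/2}\phi(\tilde qg),\qquad P_q(g)=\sum_{\gamma\in U(\Z)\backslash\Gamma}\phi_q(\gamma g). \]
Then $\norm{\phi_q}=\norm\phi$, and $\phi_q$ transforms by $\psi_q(u)=\psi(\tilde qu\tilde q^{-1})$. Let $A_\Pi(q)$ be the Hecke-normalized Fourier coefficient of $\Pi$ at $\psi_q$. We have $A_\Pi(1)=1$, and $A_\Pi(p)=\abs{\lambda_\Pi(p)}^2-1$ by the Hecke relations. For a finite set $\cQ$ of positive integers, unfolding and Parseval's identity on $\Gamma\backslash G$ give
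\begin{equation}\label{eq:Parseval}
n\Gamma_\R(n)\Bigl\|\sum_{q\in\cQ}P_q\Bigr\|^2=\int_\cB\Bigl|\sum_{q\in\cQ}A_\Pi(q)\Bigr|^2\abs{\langle W_{\mu_\Pi},\phi\rangle}^2d\omega(\Pi).
\end{equation}
Residual data do not occur, since they are not generic \cite{MW}. The weights \eqref{eq:omega} of the Eisenstein series come from Shahidi's formula \cite{Sh} and the comparison of inner products in \cite[Appendix A]{FLO}; see also \cite{JN,GSW}.

We need the exact constant only for cusp forms. Let $\Gamma_1\subset\Gamma$ consist of the matrices with last row $(0,\ldots,0,1)$. The Eisenstein series formed by summing $(\det a)^s$ over $\Gamma_1\backslash\Gamma$ is an Epstein zeta function over primitive vectors up to sign. Its residue at $s=1$ is $1/(n\Gamma_\R(n)\zeta(n))$. Suppose that $\varphi$ has norm one and $\psi$-th Fourier coefficient $\alpha W_\mu$. The integral of this series against $\varphi\varphi^*$ unfolds to $\abs\alpha^2L(s,\varphi\times\bar\varphi)\Psi(s,\mu,\mu)/\zeta(ns)$. Hence $n\Gamma_\R(n)\abs\alpha^2=1/L(1,\Ad\varphi)$, as required.

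\subsection{The test functions}
Let $h$ be a compactly supported, matrix-valued distribution on $G$ with $h(\kappa x\kappa')=\tau(\kappa')^{-1}h(x)\tau(\kappa)^{-1}$. Since $\tau$ occurs once in $I(\mu)$, there is a scalar $\hat h(\mu)$ such that
\[ \int_G\Phi(gx)h(x)\,dx=\hat h(\mu)\Phi(g) \]
for the $\tau$-function $\Phi$ in any model of $I(\mu)$. We need a Paley--Wiener theorem of the kind proved by Clozel and Delorme \cite{CD}, and we include a proof.

\begin{lem}\label{lem:PW}
Every $W_k$-invariant $H$ of type $R$ equals $\hat h$ for a smooth $h$ supported in $K\exp(\{x\in\fa\mid\norm x\le R\})K$.
\end{lem}

\begin{proof}
Extend $\tau$ to $G$ by $\tilde\tau(g)=\abs{\det g}^{2k/n}\wedge^{2k}(g^{-T})$. Let $e=e_1\wedge\cdots\wedge e_{2k}$, and let $\varpi$ be the projection to $\fa$ of $e_1+\cdots+e_{2k}$. Then $e\tilde\tau(ua)=a^{-\varpi}e$. So the $\tau$-function in the induced model is $p_{\mu+\varpi}(g)\,e\tilde\tau(g)$, where $p_\mu(ua\kappa)=\delta(a)^{1/2}a^\mu$. It follows that if $f$ is bi-$K$-invariant with spherical transform $\hat f$, then $h=f\tilde\tau^{-1}$ has $\hat h(\mu)=\hat f(\mu+\varpi)$.

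By \cite[Chapters II and IV]{He}, $\hat f$ can be any symmetric function of type $R$, with $f$ smooth and supported as required. It can also be any symmetric polynomial, with $f$ supported on $K$. The center of the enveloping algebra supplies the symmetric polynomials in $\mu$ itself. Taking differences, we obtain $\sum_{i\le2k}((\mu_i+1)^j-\mu_i^j)$ for every $j$. Hence every $W_k$-invariant polynomial is the transform of a distribution supported on $K$.

By a theorem of Ra\"\i s \cite{Ra}, every function of type $R$ is a finite sum of polynomials times symmetric functions of type $R$. So $H(\mu)=\sum_jq_j(\mu)\hat f_j(\mu+\varpi)$. Since $W_k$ fixes $\varpi$, we may average to make the polynomials $q_j$ invariant under $W_k$. A sum of convolutions now gives $h$.
\end{proof}

\subsection{Bounds for $L$-functions}
Let $\pi,\pi'$ be unitary cuspidal representations of degree at most $n$, unramified at all primes, with archimedean parameters $O(T)$. The function $L(s,\pi\times\tilde\pi')$ is entire unless $\pi'\cong\pi\otimes\abs\det^{ix}$, when it has a simple pole at $1+ix$. Call $\pi,\pi'$ \emph{separated} unless this happens with $\abs x\le1$. Li's bound \cite{Li} and convexity give (see \cite[Lemma 3.2]{HT}), for $1\le s\le2$ and $j=0,1$,
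\begin{equation}\label{eq:Li}
\frac{d^j}{ds^j}(s-1)L(s,\pi\times\tilde\pi)\ll T^\epsilon,\qquad L^{(j)}(s,\pi\times\tilde\pi')\ll T^\epsilon\quad\text{if $\pi,\pi'$ are separated.}
\end{equation}
They also give $L(s,\Pi\times\tilde\Pi)\ll(T+\abs s)^{n^2}$ on $\Re s=\frac12$, for $\Pi\in\cB$ with $\mu_\Pi\ll T$. For every isobaric sum $\Pi$, the Dirichlet series $\log L(s,\Pi\times\tilde\Pi)$ has non-negative coefficients \cite[Lemma a]{HR}, and its $p$-th coefficient is $\abs{\lambda_\Pi(p)}^2$.

\section{The Mass of a Whittaker Function}

Set $\rho_\mu(a)=\norm{W_\mu(a)}^2/\delta(a)$. By \eqref{eq:Stade}, $m_\mu=\rho_\mu(a)\det a\,d^\times a$ is a probability measure on $A$.

\begin{lem}\label{lem:Mass}
Let $\mu$ be admissible, $t=\Im\mu$, and $D,Y>0$. Then
\begin{align}
m_\mu\{\det a\le D\}&\ll(D/\beta(t))^\vartheta,\label{eq:small}\\
m_\mu\{\norm y\ge Y\}&\ll_j((1+\norm t)/Y)^{2j}\qquad(j=1,2,\ldots),\label{eq:large}\\
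\spec(t)\int_{\det a\ge1/D}\rho_{it}(a)\,d^\times a&\ll(D\beta(t))^\epsilon.\label{eq:flat}
\end{align}
\end{lem}

\begin{proof}
Stirling's formula gives $\Psi(s,\mu,\mu)\ll\beta(t)^{s-1}$ for $s=1-\vartheta$, and also for $s=\epsilon$ if $\Re\mu=0$. Rankin's trick yields \eqref{eq:small} and \eqref{eq:flat}.

For \eqref{eq:large}, regard $f=\delta^{-1/2}W_\mu$ as a function of $\log a$ in the Euclidean space $\R^n/\R(1,\ldots,1)$. The Casimir equation is
\[ -\Delta f+\sum_{i<n}\paren{8\pi^2y_i^2f+y_ifC_i}=-\Bigl(\sum_i\mu_i^2\Bigr)f, \]
where the matrices $C_i$ depend only on $\tau$. Pair it with $\chi^2f$, for $\chi$ real, smooth and compactly supported. Taking real parts and discarding $\int\norm{\nabla(\chi f)}^2$, we obtain
\[ \int\chi^2\norm y^2\rho_\mu\,d^\times a\ll\int\paren{\norm{\nabla\chi}^2+(1+\norm t)^2\chi^2}\rho_\mu\,d^\times a. \]
Take $\chi=\chi_0\norm y^j(\det a)^{1/2}$, where the cut-offs $\chi_0$ increase to $1$ with bounded gradients. Then $\int\norm y^{2j+2}dm_\mu\ll_j(1+\norm t)^2\int\norm y^{2j}dm_\mu$. Induction and Chebyshev's inequality finish the proof.
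\end{proof}

The non-trivial Weyl elements will be controlled by
\[ \Xi(a)=\min_{1\le j<n}\Xi_j(a),\qquad\Xi_j(a)=\frac{a_1\cdots a_j}{a_{n-j+1}\cdots a_n}. \]

\begin{lem}\label{lem:Xi}
If $Y\ge1$ and $\norm y\le Y$, then
\[ \det a\le\Xi(a)Y^{N-n+1},\qquad\prod_{i<n}(1+a_i)\ll(1+\Xi(a))Y^{N-n+1}. \]
\end{lem}

\begin{proof}
We have $a_i\le Y^{n-i}$, and $\binom j2+\binom{n-j}2=N-j(n-j)\le N-n+1$. The first bound follows from $\det a/\Xi_j(a)=(a_{j+1}\cdots a_n)(a_{n-j+1}\cdots a_n)$. It implies the second if all $a_i\ge1$. If instead $a_j<1$ for some $j$, use $a_i\le Y^{j-i}$ for $i\le j$ and $a_i\le Y^{n-i}$ for $i>j$.
\end{proof}

\section{Kuznetsov's Formula}

\subsection{The geometric side}

\begin{lem}\label{lem:Geom}
There is $C_0=C_0(n)$ with the following property. Let $b\in A$ and $Z\ge2$, and suppose that $\phi(ua\kappa)=0$ unless $Z^{-1}\le a_i/b_i\le Z$ for all $i$.
\begin{enumerate}
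\item If $\cQ\subset[Q,2Q]$ and $\Xi(b)>Z^{C_0}Q^2$, then $\|\sum_{q\in\cQ}P_q\|^2=\abs\cQ\norm\phi^2$.
\item For every $b$, we have $\norm{P_1}^2\le Z^{C_0}\norm\phi^2\prod_{i<n}(1+b_i^{-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
With $U_\gamma=U\cap\gamma^{-1}U\gamma$, unfolding gives
\[ \langle P_q,P_{q'}\rangle=\sum_{\gamma\in U(\Z)\backslash\Gamma/U(\Z)}\int_{U_\gamma(\Z)\backslash G}\phi_q(\gamma g)\phi_{q'}(g)^*dg. \]
A term vanishes unless $\psi_q(\gamma u\gamma^{-1})=\psi_{q'}(u)$ on $U_\gamma$. For upper triangular $\gamma$, this leaves only $\gamma=1$ and $q=q'$, which contributes $\norm\phi^2$. In general, it forces the Weyl element of $\gamma$ to send each simple root to a simple or a negative root. That element is then block anti-diagonal with identity blocks (see \cite{Fr}). So in every other non-zero term, the lower left $j\times j$ minor of $\gamma$ is a non-zero integer for some $1\le j<n$.

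Consider such a term. Suppose that $g=ua\kappa$ and $\gamma g=zu'a'\kappa'$, as matrices with $z>0$, lie in the supports of $\phi_{q'}$ and $\phi_q$. The entries of $a$ and $a'$ agree with those of $\tilde Q^{-1}b$ up to factors $Z^{O(1)}$. Comparing determinants gives $z=Z^{O(1)}$. The exterior product of the last $j$ rows of $\gamma ua$ has length $z^ja'_{n-j+1}\cdots a'_n$, and its coordinate along $e_1\wedge\cdots\wedge e_j$ has absolute value at least $a_1\cdots a_j$. Since $\Xi_j(\tilde Q)=Q^2$, we get $\Xi_j(b)\le Z^{O(1)}Q^2$. This proves part 1.

For $\gamma\in\Gamma_1$, all of these minors vanish. The same unfolding thus shows that $\Phi(g)=\sum_{U(\Z)\backslash\Gamma_1}\phi(\gamma g)$ has norm $\norm\phi$ on $\Gamma_1\backslash G$. By Cauchy--Schwarz, it remains to bound the number of non-zero terms in $P_1(g)=\sum_{\Gamma_1\backslash\Gamma}\Phi(\gamma g)$. This number is $\Gamma$-invariant, so we may assume that $g=ua\kappa$ lies in the support of $\phi$. A coset is determined by its last row $v\in\Z^n$, and a non-zero term has $\norm{vua}=z\le Z^{O(1)}$ as above. Choosing $v_1,v_2,\ldots$ in turn, we find at most $\prod_{i\le n}(1+Z^{O(1)}/a_i)$ such rows.
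\end{proof}

\subsection{The truncated formula}
Let $H$ be $W_k$-invariant of type $R$, and take $h$ from Lemma \ref{lem:PW}. For $b\in A$ and a row vector $v$, set
\[ \phi(g)=\delta(b)^{-1/2}\int_U\overline{\psi(u)}\,v\,h(b^{-1}ug)^*du. \]
Then $\langle W_\mu,\phi\rangle=\delta(b)^{-1/2}H(\mu)W_\mu(b)v^*$, and Lemma \ref{lem:Geom} applies with $Z=e^{O(R+1)}$. Put $X=Z^{C_0}$. We compare \eqref{eq:Planch} with \eqref{eq:Parseval} and sum over an orthonormal basis of vectors $v$. If $\cQ\subset[Q,2Q]$ and $\Xi(b)>XQ^2$, the result is
\begin{equation}\label{eq:good}
\int_\cB\Bigl|\sum_{q\in\cQ}A_\Pi(q)\Bigr|^2\abs{H(\mu_\Pi)}^2\rho_{\mu_\Pi}(b)\,d\omega=\abs\cQ\int_{\fa}\abs{H(it)}^2\rho_{it}(b)\spec(t)\,dt.
\end{equation}
For every $b$, we also have
\begin{equation}\label{eq:bad}
\det b\int_\cB\abs{H(\mu_\Pi)}^2\rho_{\mu_\Pi}(b)\,d\omega\le X\prod_{i<n}(1+b_i)\int_{\fa}\abs{H(it)}^2\rho_{it}(b)\spec(t)\,dt.
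\end{equation}

Let $\cA\subset A$ be the set where $\norm y\le T^{1+\eta}$ and $\det a\ge T^{-N/\vartheta}$. By \eqref{eq:small} and \eqref{eq:large},
\begin{equation}\label{eq:one}
m_\mu(\cA)=1+O(T^{-N})\qquad\text{for admissible $\mu$ with }\norm{\Im\mu}\le2T.
\end{equation}
On the part of $\cA$ where $\Xi(b)>X$, we integrate \eqref{eq:good} with $\cQ=\{1\}$ against $\det b\,d^\times b$. On the rest of $\cA$, we bound both sides by \eqref{eq:bad}, Lemma \ref{lem:Xi} and \eqref{eq:flat}. This gives the formula we shall use:
\begin{equation}\label{eq:Kuz}
\begin{aligned}
\int_\cB\abs{H(\mu_\Pi)}^2m_{\mu_\Pi}(\cA)\,d\omega={}&\int_{\fa}\abs{H(it)}^2m_{it}(\cA)\spec(t)\,dt\\
&+O\paren{X^2T^{N-n+1}\int_{\fa}\abs{H(it)}^2(T+\norm t)^{n^2\eta}dt}.
\end{aligned}
\end{equation}

\subsection{The proof of Theorem \ref{thm:Upper}}
From now on we take
\begin{equation}\label{eq:H}
H(\mu)=\sum_{w\in W_k}H_0(R(w\mu-it_0)).
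\end{equation}
For admissible $\mu$, replacing $\mu$ by $i\Im\mu$ makes each term non-negative, and changes it by $O(R)$ when $R\le1$. If $R$ is a small enough constant, we therefore have $\abs{H(\mu_\Pi)}\gg1$ on $\cB(t_0)$. Also $X\ll1$ and $\int\abs{H(it)}^2\spec(t)\,dt\ll\beta(t_0)$. In part 1 we may assume that $T$ is large, and the claim follows from \eqref{eq:one}, \eqref{eq:Kuz} and positivity.

For part 2, let $\cA'$ be the set where $\norm y\le C_1T$ and $\det a\ge\beta(t_0)/C_1$. For a large constant $C_1$, Lemma \ref{lem:Mass} gives $m_{\mu_\Pi}(\cA')\ge\frac12$ on $\cB(t_0)$. By Lemma \ref{lem:Xi}, $\Xi(b)\gg\beta(t_0)T^{n-1-N}$ on $\cA'$, so $\Xi(b)>XQ^2$ there if $c$ is small. Now let $\cQ$ be the set of primes in $(Q,2Q]$, and integrate \eqref{eq:good} over $\cA'$ against $\det b\,d^\times b$. \qed

\section{The Eisenstein Series}

This section contains the proof of Theorem \ref{thm:Eis}. Fix a small $\eta>0$. By Theorem \ref{thm:Upper}, we may assume that $T$ is large. All cuspidal representations below are as in \eqref{eq:Li}. Say that two separated representations $\pi,\pi'$ are \emph{linked} if
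\[ \abs{L(1,\pi\times\tilde\pi')}<T^{-\eta}. \]
The first lemma is an instance of de la Vall\'ee Poussin's argument.

\begin{lem}\label{lem:Triple}
If $\pi_1,\pi_2,\pi_3$ are pairwise separated, then $\pi_1$ is not linked to both $\pi_2$ and $\pi_3$. In particular, $\pi$ is not linked to any twist $\pi\otimes\abs\det^{ix}$.
\end{lem}

\begin{proof}
Suppose otherwise, and take $s=1+T^{-\eta}$. By \eqref{eq:Li}, the four factors in $\prod_{i,j}L(s,\pi_i\times\tilde\pi_j)$ coming from the two links are $O(T^{-\eta+\epsilon})$. The three diagonal factors are $O(T^{\eta+\epsilon})$, and the other two are $O(T^\epsilon)$. But the product is at least $1$, a contradiction for $\epsilon<\eta/9$. For the last claim, note that a link between $\pi$ and $\pi\otimes\abs\det^{ix}$ gives one between $\pi$ and $\pi\otimes\abs\det^{-ix}$, by complex conjugation.
\end{proof}

A link forces the Hecke eigenvalues to be unusually small.

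\begin{lem}\label{lem:Small}
Suppose that $\Pi=\pi_1\boxplus\pi_2\in\cB(t_0)$ with $\pi_1,\pi_2$ linked, and that $T^\eta\le Q\le T^n$. Then, for some $\eta'=\eta'(n,\eta)>0$,
\[ \sum_{Q<p\le2Q}\abs{\lambda_\Pi(p)}^2\ll QT^{-\eta'}. \]
\end{lem}

\begin{proof}
Write $L(s,\Pi\times\tilde\Pi)=\sum_mb_mm^{-s}$. Take $j=\lceil4n^2/\eta\rceil$ and $Y=(2Q)^j\ge T^{4n^2}$. By Lemma \ref{lem:Triple}, the only pole is at $s=1$, and it has order two. The factor $L(s,\pi_1\times\tilde\pi_2)L(s,\pi_2\times\tilde\pi_1)$ and its derivative are both $O(T^{-\eta+\epsilon})$ there. Shifting to $\Re s=\frac12$ and using \eqref{eq:Li}, we obtain
\[ \sum_mb_me^{-m/Y}\ll YT^{-\eta+\epsilon}\log Y+Y^{1/2}T^{n^2}\ll YT^{-\eta/2}. \]
Since $\log L(s,\Pi\times\tilde\Pi)$ has non-negative coefficients, the $b_m$ dominate the coefficients of $\frac1{j!}(\sum_{Q<p\le2Q}\abs{\lambda_\Pi(p)}^2p^{-s})^j$. The left-hand side is therefore at least $\frac1{e\,j!}(\sum_{Q<p\le2Q}\abs{\lambda_\Pi(p)}^2)^j$, and we may take $\eta'=\eta/(2j)$.
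\end{proof}

Now let $\Pi=\pi_1\boxplus\cdots\boxplus\pi_\ell\in\cB(t_0)$ with $\ell\ge2$. The coordinates of $t_\Pi$ differ by more than $1$, so the $\pi_i$ are pairwise separated. By Lemma \ref{lem:Triple}, each is linked to at most one other. So either they can be divided into two non-empty groups with no link between the groups, or $\ell=2$ and $\pi_1,\pi_2$ are linked.

In the first case, write
\[ \Pi=(\Pi'\otimes\abs\det^{ix'})\boxplus(\Pi''\otimes\abs\det^{ix''}),\qquad n'+n''=n,\quad n'x'+n''x''=0. \]
Here $\Pi'$ and $\Pi''$ have trivial central character, and they lie in the sets $\cB$ attached to some $(n',k')$ and $(n'',k'')$. By \eqref{eq:omega},
\[ d\omega(\Pi)\ll T^{n^2\eta}\,d\omega(\Pi')\,d\omega(\Pi'')\,dx'. \]
The condition $\Pi\in\cB(t_0)$ confines each of $x'$, $t_{\Pi'}$ and $t_{\Pi''}$ to $O(1)$ unit balls. We apply part 1 of Theorem \ref{thm:Upper} in degrees $n'$ and $n''$; in degree one, $\cB$ is a point. The total measure in this case is then
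\[ \ll T^{\binom{n'}2+\binom{n''}2+n^2\eta}\le T^{N-n+1+n^2\eta}. \]

For $n=3$, the second case does not occur. Indeed, for cusp forms on $GL(2)$ we have $\abs{L(1+ix,\pi)}\gg T^{-\epsilon}$, by the classical zero-free region and the absence of exceptional zeros \cite{HR}.

For $n\ge4$, define $Q$ by $Q^2=c\,\beta(t_0)T^{n-1-N}$. If $Q<T^\eta$, then all of $\cB(t_0)$ has measure $O(T^{N-n+1+2\eta})$, by part 1 of Theorem \ref{thm:Upper}. Otherwise, Lemma \ref{lem:Small} shows that the sum over primes in part 2 has absolute value $\gg Q/\log Q$ whenever $\Pi$ falls under the second case. The measure of these $\Pi$ is therefore
\[ \ll\frac{\beta(t_0)\log^2T}{Q}\ll\beta(t_0)^{1/2}T^{(N-n+1)/2}\log^2T\ll T^{N-\frac{n-1}2}\log^2T. \]
Since $\eta$ is arbitrary, the theorem follows. \qed

\section{The Weyl Law}\label{sect:Weyl}

\subsection{The proof of Theorem \ref{thm:Smooth}}
Summing part 1 of Theorem \ref{thm:Upper} over unit balls gives
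\[ (\abs E*F_R)(t_0)\ll R^{n-1}\paren{\beta(t_0)+T^{N-n+1+\epsilon}}. \]
This settles the case of bounded $T$. It also settles the second case of the theorem, where $\beta(t_0)\ll T^{N-1+\epsilon}$.

In the first case, apply \eqref{eq:Kuz} with $H$ as in \eqref{eq:H} and $\eta=\epsilon/n^2$. The error term is $e^{O(R)}T^{N-n+1+\epsilon}$, which is acceptable since $\gamma_n\le n-1$. By the rapid decay of $H_0$ and Theorem \ref{thm:Upper}, the parameters with $\dist(\Im\mu,W_kt_0)>T^\epsilon/10$ contribute $O(e^{O(R)})$ to either side.

The remaining parameters have $\abs{t_i-t_j}\ge T^\epsilon/2$ for $i\ne j$, so they are purely imaginary. The non-cuspidal $\Pi$ among them contribute $O(T^{N-\gamma_n+\epsilon})$, by Theorem \ref{thm:Eis} and the decay of $H_0$. Only one term of \eqref{eq:H} is non-negligible at such a point, so \eqref{eq:one} gives
\[ \abs{H(it)}^2m_{it}(\cA)=\paren{1+O(T^{-N})}R^{1-n}\sum_{w\in W_k}F_R(wt-t_0)+O(T^{-d}). \]
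Up to acceptable errors, the cuspidal sum in \eqref{eq:Kuz} is thus $\abs{W_k}R^{1-n}(\nu*F_R)(t_0)$, and the main term is $\abs{W_k}R^{1-n}(\spec*F_R)(t_0)$. \qed

\subsection{The proof of Theorem \ref{thm:Weyl}}\label{sect:Tauber}
Apply Theorem \ref{thm:Smooth} with $\epsilon=\frac1{10}$ and $R=\max(1,\frac{\log T}{10C})$. Let $\mathcal W$ be the set where $\abs{t_i-t_j}<T^{1/10}$ for some $i\ne j$. Then
\begin{equation}\label{eq:pointwise}
(E*F_R)(t)\ll T^{N-\gamma_n+1/5}+T^{N-4/5}\mathbf 1_{\mathcal W}(t),\qquad\norm t\le T.
\end{equation}
We may also apply the theorem with the same $R$ and with $T+\norm t$ in place of $T$. As $\nu$ is positive and $F_R\gg R^{n-1}$ on $B(0,1/R)$, this gives
\begin{equation}\label{eq:smallball}
\abs E(B(t,1/R))\ll R^{1-n}(T+\norm t)^N\qquad\text{for all }t\in\fa.
\end{equation}

Let $V$ be the volume in the statement of the theorem, and recall that $R\asymp\log T$. A line that meets $\Omega$ also meets $\partial\Omega$, so it meets the $1/\log T$-neighborhood of $\partial\Omega$ in length $\gg1/R$. Integrating over the lines perpendicular to each wall, we get
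\[ \vol(\Omega)\ll TRV,\qquad\vol(\Omega\cap\mathcal W)\ll T^{1/10}RV. \]
Since $\gamma_n\ge\frac32$, it follows from \eqref{eq:pointwise} that $\int_\Omega E*F_R\ll T^{N-3/10}RV\ll T^NV$.

It remains to bound
\[ E(\Omega)-\int_\Omega E*F_R=\int(\mathbf 1_\Omega-\mathbf 1_\Omega*F_R)\,dE. \]
The integrand is $O((1+R\dist(t,\partial\Omega))^{-d-1})$. A maximal $1/R$-separated subset of $\partial\Omega$ has $O(R^{n-1}V)$ points. Hence the $2^j/R$-neighborhood of $\partial\Omega$ is covered by $O(2^{j(n-1)}R^{n-1}V)$ balls of radius $1/R$. By \eqref{eq:smallball}, the integral is
\[ \ll\sum_{j\ge0}2^{-j(d+1)}2^{j(n-1)}(2^jT)^NV\ll T^NV. \]
In the two special cases, $V\ll T^{n-2}/\log T$ and $V\ll M^{n-2}/\log T$, respectively. \qed

\subsection{The proof of Theorem \ref{thm:Power}}
Put $r=n-1$. Let $E_0$ be the restriction of $E$ to $B(0,C_2T)$, where $C_2$ is so large that all the sets to be measured lie in $B(0,C_2T/2)$. By Theorem \ref{thm:Upper}, $\abs{E_0}$ gives mass $O(T^N)$ to each unit ball.

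A hat now denotes the Euclidean Fourier transform. Fix a smooth partition of unity
\[ 1=\chi_0(\xi)+\sum_{\Lambda=1,2,4,\ldots}\chi_1(\xi/\Lambda). \]
Here $\chi_1$ is supported in an annulus, and $\chi_0$ is supported in a ball about $0$ on which $\hat F_1\ne0$. The part of $E_0$ cut out by $\chi_0(\xi/R)$ is then $E_0*F_R$ convolved with a Schwartz function at scale $1/R$, so it is controlled by Theorem \ref{thm:Smooth}. Replacing $E_0$ by $E$ here causes a negligible error.

\subsubsection{The mean square}
For part 2, take $R$ as in section \ref{sect:Tauber}. By \eqref{eq:pointwise}, the part of $E_0$ cut out by $\chi_0(\xi/R)$ gives each ball $B(t,M)$ mass
\[ \ll T^{6/5}M^2+T^{23/10}M\ll T^{14/5}M^{1/2}. \]
The Fourier transform of a disk of radius $M$ is $O(M^{1/2}\norm\xi^{-3/2})$. For $\Lambda\gg R$, Plancherel's theorem and \eqref{eq:smallball} give
\[ \int_{\norm\xi\le\Lambda}|\hat E_0(\xi)|^2d\xi\ll\Lambda^2\int\abs{E_0}(B(t,1/\Lambda))\,d\abs{E_0}(t)\ll\Lambda^2T^8R^{-2}. \]
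So the square of the remaining part has integral $\ll\sum_{\Lambda\gg R}M\Lambda^{-1}T^8R^{-2}\ll MT^8R^{-3}$ over $t$, where $\Lambda$ is dyadic. This proves part 2.

\subsubsection{Almost every translate}
We may assume that $0$ is interior to $\Omega$, and that $v$ lies in a compact set $\mathcal V$. For the first assertion of part 1, we also assume that $\mathcal V+\Omega$ meets no wall. Take $p=4$ if $r=2$, and $p=2$ if $r\ge3$. We will show that
\begin{equation}\label{eq:max}
\Bigl\|\sup_{T\le S\le2T}\abs{E(Sv+S\Omega)}\Bigr\|_{L^p(\mathcal V)}\ll T^{N+\frac{r-1}2+\frac1p+\epsilon}=T^{d-\sigma_n+\epsilon},
\end{equation}
with an additional $O(T^{d-2+\epsilon})$ if walls are allowed. Part 1 then follows from Chebyshev's inequality and the Borel--Cantelli lemma, applied along $T=2^j$.

Put $\iota=T^{-n}$. Let $\chi$ be a smooth, even probability density supported in $\Omega$, and set $\chi_\iota(t)=\iota^{-r}\chi(t/\iota)$. By convexity,
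\[ \mathbf 1_{(S-\iota)\Omega}*\chi_\iota\le\mathbf 1_{S\Omega}\le\mathbf 1_{(S+\iota)\Omega}*\chi_\iota. \]
Since $\nu$ is positive, it follows that
\[ \abs{E(Sv+S\Omega)}\le\max_{M=S\pm\iota}\Bigl|\int_{Sv+M\Omega}E_0*\chi_\iota\Bigr|+O(T^N). \]
Insert the partition of unity. By Theorem \ref{thm:Smooth} with $R=1$, the term $\chi_0$ contributes $O(T^{d-\gamma_n+\epsilon})$, plus $O(T^{d-2+\epsilon})$ if walls are allowed. This is acceptable because $\gamma_n\ge\sigma_n$. The terms with $\Lambda>T^{n+1}$ are negligible, by the decay of $\hat\chi$. This leaves $O(\log T)$ values of $\Lambda$.

Let $\theta_+(\xi)$ and $\theta_-(\xi)$ be the maximum and minimum of $t\cdot\xi$ on $\Omega$. They are smooth away from $0$ and homogeneous of degree one, and their Hessians have rank $r-1$. Stationary phase \cite[section 7.7]{Ho} gives the asymptotic expansion
\[ \int_{M\Omega}e^{it\cdot\xi}dt\sim\sum_\pm\sum_{j\ge0}M^{\frac{r-1}2-j}b_{j,\pm}(\xi)e^{iM\theta_\pm(\xi)}, \]
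where $b_{j,\pm}$ is smooth and homogeneous of degree $-\frac{r+1}2-j$. We have $M\norm\xi\gg T$ and $\hat E_0\ll T^d$, so the remainder after boundedly many terms is negligible. Each term contributes $O(T^{(r-1)/2}\abs{u(Sv,M)})$, where, dropping the subscripts on $b$ and $\theta$,
\[ u(x,M)=\int e^{ix\cdot\xi+i(M-1)\theta(\xi)}\widehat{E_0*J}(\xi)\,d\xi,\qquad\hat J(\xi)=e^{i\theta(\xi)}b(\xi)\chi_1(\xi/\Lambda)\hat\chi(\iota\xi). \]
One unit of time has been absorbed into $J$ in order to disperse the point masses of $E_0$.

Stationary phase gives $\norm J_\infty\ll1$, and Plancherel's theorem gives $\norm J_2\ll\Lambda^{-1/2}$. Hence $\norm J_p\ll\Lambda^{-1/p}$. Outside a fixed ball, integration by parts gives $J(x)\ll_j(\Lambda\norm x)^{-j}$ for all $j$. Split $E_0$ into $O(T^r)$ pieces supported on unit cubes, each of total variation $O(T^N)$. Minkowski's inequality on each cube and Young's inequality for the sum over cubes give
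\[ \norm{E_0*J}_p\ll T^{N+r/p}\Lambda^{-1/p}. \]
We claim that
\begin{equation}\label{eq:smoothing}
\int_{M\asymp T}\int_{\norm x\ll T}\abs{u(x,M)}^pdx\,dM\ll T^{1+\epsilon}\norm{E_0*J}_p^p\ll T^{pN+r+1+\epsilon}\Lambda^{-1}.
\end{equation}
For $p=2$ this is Plancherel's theorem. For $r=2$ and $p=4$ we use the local smoothing theorem of Guth, Wang and Zhang \cite{GWZ}, in the form given for general cones by Gao, Liu, Miao and Xi \cite{GLMX}. For $\theta$ as above and $f$ with frequencies of size $\lambda\ge1$, it bounds the $L^4$-norm of $\int e^{ix\cdot\xi+is\theta(\xi)}\hat f(\xi)\,d\xi$, over a bounded set of $(x,s)\in\R^{2+1}$, by $O(\lambda^\epsilon\norm f_4)$. Rescaling by $T$, so that $\lambda\asymp T\Lambda\le T^{n+2}$, gives \eqref{eq:smoothing}. The same argument bounds $\Lambda^{-1}\nabla_{x,M}u$, which has the same form with a different symbol.

Finally, we use the Sobolev inequality
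\[ \sup_{T\le S\le2T}\abs{f(S)}^p\ll\Lambda\int_T^{2T}\paren{\abs f^p+\abs{\Lambda^{-1}f'}^p}dS \]
with $f(S)=u(Sv,S\pm\iota)$. The map $(v,S)\mapsto(Sv,S\pm\iota)$ is injective with Jacobian $\asymp T^r$. So \eqref{eq:smoothing} gives
\[ \int_{\mathcal V}\sup_{T\le S\le2T}\abs{u(Sv,S\pm\iota)}^pdv\ll T^{pN+1+\epsilon}. \]
Taking $p$-th roots, multiplying by $T^{(r-1)/2}$ and summing over $\Lambda$ proves \eqref{eq:max}. \qed

\begin{thebibliography}{99}

\bibitem{Be} P. B\'erard, \emph{On the wave equation on a compact Riemannian manifold without conjugate points}, Math. Z. 155 (1977).

\bibitem{BP} R. Beuzart-Plessis, \emph{Plancherel formula for $GL_n(F)\backslash GL_n(E)$ and applications to the Ichino--Ikeda and formal degree conjectures for unitary groups}, Invent. Math. 225 (2021).

\bibitem{Bl} V. Blomer, \emph{Applications of the Kuznetsov formula on $GL(3)$}, Invent. Math. 194 (2013).

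\bibitem{Bu} J. Buttcane, \emph{Kuznetsov, Petersson and Weyl on $GL(3)$, I: The principal series forms}, arXiv preprint (2017).

\bibitem{CD} L. Clozel and P. Delorme, \emph{Le th\'eor\`eme de Paley--Wiener invariant pour les groupes de Lie r\'eductifs}, Invent. Math. 77 (1984).

\bibitem{DKV} J. Duistermaat, J. Kolk and V. Varadarajan, \emph{Spectra of compact locally symmetric manifolds of negative curvature}, Invent. Math. 52 (1979).

\bibitem{FLO} B. Feigon, E. Lapid and O. Offen, \emph{On representations distinguished by unitary groups}, Publ. Math. IH\'ES 115 (2012).

\bibitem{FL} T. Finis and E. Lapid, \emph{On the remainder term of the Weyl law for congruence subgroups of Chevalley groups}, Duke Math. J. 170 (2021).

\bibitem{FM} T. Finis and J. Matz, \emph{On the asymptotics of Hecke operators for reductive groups}, Math. Ann. 380 (2021).

\bibitem{Fr} S. Friedberg, \emph{Poincar\'e series for $GL(n)$: Fourier expansion, Kloosterman sums, and algebreo-geometric estimates}, Math. Z. 196 (1987).

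\bibitem{GLMX} C. Gao, B. Liu, C. Miao and Y. Xi, \emph{Square function estimates and local smoothing for Fourier integral operators}, Proc. London Math. Soc. 126 (2023).

\bibitem{GK} D. Goldfeld and A. Kontorovich, \emph{On the determination of the Plancherel measure for Lebedev--Whittaker transforms on $GL(n)$}, Acta Arith. 155 (2012).

\bibitem{GSW} D. Goldfeld, E. Stade and M. Woodbury, \emph{An asymptotic orthogonality relation for $GL(n,\R)$}, arXiv:2212.14534.

\bibitem{GWZ} L. Guth, H. Wang and R. Zhang, \emph{A sharp square function estimate for the cone in $\R^3$}, Ann. of Math. 192 (2020).

\bibitem{HT} G. Harcos and J. Thorner, \emph{A new zero-free region for Rankin--Selberg $L$-functions}, arXiv:2303.16889.

\bibitem{He} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem{HR} J. Hoffstein and D. Ramakrishnan, \emph{Siegel zeros and cusp forms}, Int. Math. Res. Not. (1995).

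\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{IM} T. Ishii and T. Miyazaki, \emph{Calculus of archimedean Rankin--Selberg integrals with recurrence relations}, Represent. Theory 26 (2022).

\bibitem{Ja} S. Jana, \emph{Applications of analytic newvectors for $GL(n)$}, Math. Ann. 380 (2021).

\bibitem{JN} S. Jana and R. Nunes, \emph{Spectral reciprocity for $GL(n)$ and simultaneous non-vanishing of central $L$-values}, arXiv:2111.02297.

\bibitem{Ke} D. G. Kendall, \emph{On the number of lattice points inside a random oval}, Quart. J. Math. 19 (1948).

\bibitem{LM} E. Lapid and W. M\"uller, \emph{Spectral asymptotics for arithmetic quotients of $SL(n,\R)/SO(n)$}, Duke Math. J. 149 (2009).

\bibitem{Li} Xiannan Li, \emph{Upper bounds on $L$-functions at the edge of the critical strip}, Int. Math. Res. Not. (2010).

\bibitem{LV} E. Lindenstrauss and A. Venkatesh, \emph{Existence and Weyl's law for spherical cusp forms}, Geom. Funct. Anal. 17 (2007).

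\bibitem{LRS} W. Luo, Z. Rudnick and P. Sarnak, \emph{On the generalized Ramanujan conjecture for $GL(n)$}, Proc. Sympos. Pure Math. 66, part 2 (1999).

\bibitem{MT} J. Matz and N. Templier, \emph{Sato--Tate equidistribution for families of Hecke--Maass forms on $SL(n,\R)/SO(n)$}, Algebra Number Theory 15 (2021).

\bibitem{MSS} G. Mockenhaupt, A. Seeger and C. Sogge, \emph{Wave front sets, local smoothing and Bourgain's circular maximal theorem}, Ann. of Math. 136 (1992).

\bibitem{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).

\bibitem{Mu} W. M\"uller, \emph{Weyl's law for the cuspidal spectrum of $SL_n$}, Ann. of Math. 165 (2007).

\bibitem{MS} W. M\"uller and B. Speh, \emph{Absolute convergence of the spectral side of the Arthur trace formula for $GL_n$}, Geom. Funct. Anal. 14 (2004).

\bibitem{Ra} M. Ra\"\i s, \emph{Groupes lin\'eaires compacts et fonctions $C^\infty$ covariantes}, Bull. Sci. Math. 107 (1983).

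\bibitem{Sh} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981).

\bibitem{St} E. Stade, \emph{Archimedean $L$-factors on $GL(n)\times GL(n)$ and generalized Barnes integrals}, Israel J. Math. 127 (2002).

\bibitem{Vo} D. Vogan, \emph{Gelfand--Kirillov dimension for Harish-Chandra modules}, Invent. Math. 48 (1978).

\bibitem{Wa} N. Wallach, \emph{Real reductive groups II}, Academic Press, 1992, Chapter 15; corrections in arXiv:1705.06787.

\end{thebibliography}

\end{document}
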